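\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{{\bf A Short Proof That Higher Domain Equality\\ Is Not Realizable by Matchgates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fu proved that no holographic transformation turns the {\sc Equality} function
on $n\geq 3$ variables over a domain of size $q\geq 3$ into a matchgate
signature. We give a one-page proof from the Pfaffian expansion of a matchgate
signature around one nonzero entry, and we derive this expansion from the
Matchgate Identities. One further lemma gives the rank bound and the structure
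theorem for all blockwise symmetric matchgate signatures with at least three
blocks.
\end{abstract}

\section{Introduction}

The perfect matchings of a planar graph can be counted in polynomial time by
evaluating a Pfaffian~\cite{TF,Kas}. Valiant's matchgates and holographic
algorithms~\cite{Val02,Val08} carry this algorithm over to other counting
problems. One looks for a linear change of basis under which every local
constraint becomes the signature of a planar perfect matching gadget.

In a counting constraint satisfaction problem (\#CSP), a variable with $n$
occurrences acts as the {\sc Equality} constraint $(=_n)$, so the change of
basis must handle these constraints as well. On the Boolean domain the Hadamard
matrix does so. Cai and Fu~\cite{CF17} showed that the resulting algorithm
accounts for every Boolean \#CSP that is \#P-hard in general and tractable in
the plane. On larger domains the method fails at the first step, however many
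bits are used to encode a value.

\begin{theorem}[Fu~\cite{Fu}; see also Fu, Yang and Yin~\cite{FYY}]\label{main}
Let $n\geq 3$, $q\geq 3$, and let $M$ be a complex $q\times 2^{\ell}$ matrix of
rank $q$. Then $(=_n)M^{\otimes n}$ is not a matchgate signature.
\end{theorem}

Fu deduces this from a rank bound for blockwise symmetric matchgate signatures.
The bound also leads to a structure theorem, which Cai and Lu~\cite{CL} had
obtained for $n\geq4$ under the assumption that a specified entry is nonzero.
The proof in~\cite{Fu} starts from a minimum-distance lemma taken from the work
on basis collapse in~\cite{CF14}. That lemma produces a nonsingular $2\times2$
submatrix of one of two shapes. The first shape is excluded by comparing two
four-term Matchgate Identities. The second requires a further vanishing
argument and an identity with an unbounded number of terms.

Our proof needs neither the minimum-distance lemma nor the second shape. We
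expand the signature around a single nonzero entry and consider the matrix $C$
of quadratic coefficients joining the first block to the others. For
{\sc Equality}, the entry can be chosen so that $C$ consists of $n-1$ copies of
one matrix. Exchanging two blocks then shows that $\rank C\leq1$. The expansion
splits into two products, and this forces $q\leq2$.
Section~\ref{sec:eq} gives this argument. Section~\ref{sec:structure} finds a
suitable entry in any blockwise symmetric matchgate signature, which recovers
the general rank bound and the structure theorem (Theorem~\ref{structure}).

Several ingredients are known. The Pfaffian expansion (Lemma~\ref{expansion})
is standard~\cite{CCL,CG}, and Bravyi~\cite{Bra} develops it in anticommuting
variables. The exchange of two blocks in Lemma~\ref{swap} is the device Fu uses
for the first shape \cite[Lemma~3.3]{Fu}. Meng and Pan~\cite{MP} also study
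permutations of variables through four-variable identities. Lemma~\ref{two} is
the easiest case of the rank computation of Xia \cite[Theorem~4.1]{Xia}; see
also Chen~\cite{Chen}. We prove all three lemmas here. Our contribution is to
choose the entry (in the proof of Theorem~\ref{main} and in Lemma~\ref{pivot})
so that these lemmas suffice. The only results used without proof are the basic
facts in Theorem~\ref{mgi}.

\section{Preliminaries}

All signatures are complex valued. Bit strings are added modulo $2$, the string
$e_u$ has its only $1$ in position $u$, and $p(\beta)\in\{0,1\}$ is the parity
of the number of $1$'s in $\beta$. For a set $S$ of positions, $\alpha+S$ is
$\alpha$ with the bits in $S$ flipped.

A \emph{matchgate} of arity $N$ is an edge-weighted plane graph with $N$
external nodes, numbered in order around the outer face. Its \emph{signature}
$\Gamma$ has an entry $\Gamma^{\alpha}$ for each $\alpha\in\{0,1\}^N$. This
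entry is the weighted sum of the perfect matchings of the graph left after
deleting the external nodes at which $\alpha$ is $1$.

\begin{theorem}[see Cai and Gorenstein~\cite{CG}]\label{mgi}
A vector $(\Gamma^\alpha)_{\alpha\in\{0,1\}^N}$ is a matchgate signature if and
only if it satisfies the Matchgate Identities (MGI)
\begin{equation}\label{eq:mgi}
\sum_{k=1}^{m}(-1)^k\,\Gamma^{\alpha+e_{u_k}}\,\Gamma^{\alpha+S+e_{u_k}}=0
\end{equation}
for all $\alpha$ and all $S=\{u_1<\dots<u_m\}$. The principal Pfaffians of any
skew-symmetric $N\times N$ matrix, indexed by the characteristic strings of
their row sets, satisfy these identities.
\end{theorem}

Section~\ref{sec:eq} uses only the fact that matchgate signatures satisfy MGI.

Call $\alpha$ a \emph{pivot} of $\Gamma$ if $\Gamma^{\alpha}\neq0$. Given a
pivot, put
\[
c_S=\Gamma^{\alpha+S}/\Gamma^{\alpha},\qquad
a_{uv}=a_{vu}=c_{\{u,v\}}\quad(u\neq v).
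\]
Let $z_1,\dots,z_N$ be anticommuting variables, that is, generators of an
exterior algebra. The monomials $z_S=z_{u_1}\cdots z_{u_m}$, for
$S=\{u_1<\dots<u_m\}$, form a basis, and $F[S]$ denotes the coefficient of
$z_S$ in $F$. Terms of even degree commute with everything, and every linear
form has square zero.

\begin{lemma}\label{expansion}
At any pivot of a matchgate signature,
\begin{equation}\label{eq:exp}
\sum_S c_S\,z_S=\prod_{u<v}(1+a_{uv}z_uz_v).
\end{equation}
\end{lemma}

\begin{proof}
For nonempty $S=\{u_1<\dots<u_m\}$, use (\ref{eq:mgi}) with $\alpha+e_{u_1}$ in
place of $\alpha$ and divide by $(\Gamma^\alpha)^2$. This gives
\begin{equation}\label{eq:rec}
c_S=\sum_{k=2}^{m}(-1)^k\,a_{u_1u_k}\,c_{S\setminus\{u_1,u_k\}}.
\end{equation}
The coefficients of the product obey the same recursion. Indeed, a term
contributing to $z_S$ takes $z_{u_1}$ from exactly one factor
$1+a_{u_1u_k}z_{u_1}z_{u_k}$, and
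$z_{u_1}z_{u_k}z_{S\setminus\{u_1,u_k\}}=(-1)^kz_S$. Both sides of
(\ref{eq:exp}) have constant term $1$, so they agree by induction on $|S|$.
\end{proof}

The recursion (\ref{eq:rec}) is the row expansion of a Pfaffian, and MGI are
unchanged when a fixed string is added to all indices. So Theorem~\ref{mgi}
also gives the converse of Lemma~\ref{expansion}: for any $\alpha$ and any
numbers $a_{uv}$, the coefficients $c_S$ of the product in (\ref{eq:exp})
define a matchgate signature by $\Gamma^{\alpha+S}=c_S$.

Now let $N=n\ell$, and divide the positions into $n$ consecutive \emph{blocks}
of size $\ell$. We write $\alpha=\alpha_1\cdots\alpha_n$ with
$\alpha_k\in\{0,1\}^{\ell}$.

\begin{definition}
A signature $\Gamma$ is \emph{blockwise symmetric} if
$\Gamma^{\alpha_1\cdots\alpha_n}$ does not depend on the order of
$\alpha_1,\dots,\alpha_n$. Its \emph{matrix form} $\Mat(\Gamma)$ has this entry
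in row $\alpha_1$ and column $\alpha_2\cdots\alpha_n$.
\end{definition}

\begin{definition}
The \emph{cross matrix} of $\Gamma$ at a pivot is $C=(a_{uv})_{u\leq\ell<v}$.
We write $C=(C_2\mid\dots\mid C_n)$, where $C_k$ consists of the columns $v$ in
block $k$.
\end{definition}

Finally, $(=_n)$ is the function on $\{0,\dots,q-1\}^n$ that is $1$ when all
arguments agree and $0$ otherwise. If $M$ is a $q\times2^\ell$ matrix with rows
$m_0,\dots,m_{q-1}$ and columns indexed by $\{0,1\}^\ell$, then
$\Gamma=(=_n)M^{\otimes n}$ is the blockwise symmetric signature
\begin{equation}\label{eq:equality}
\Gamma^{\alpha_1\cdots\alpha_n}=\sum_{r=0}^{q-1}m_r(\alpha_1)\cdots m_r(\alpha_n).
\end{equation}

\section{Matchgates do not realize {\sc Equality} when $n,q\geq3$}\label{sec:eq}

In the next two lemmas, $\Gamma$ is a blockwise symmetric matchgate signature
and $C$ is its cross matrix at a pivot $\alpha$.

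\begin{lemma}\label{swap}
Any two columns of $C$ from different blocks are linearly dependent.
\end{lemma}

\begin{proof}
Let $s<t$ be the two columns, and let $i<j$ be any two rows. By (\ref{eq:rec}),
\[
c_{\{i,j,s,t\}}=a_{ij}a_{st}-a_{is}a_{jt}+a_{it}a_{js}.
\]
Let $\pi$ be the permutation of positions that exchanges the block of $s$ with
the block of $t$. By symmetry, $\Gamma^{\pi\alpha+\pi S}=\Gamma^{\alpha+S}$ for
all $S$. The images of our four positions come in the order
$i<j<\pi t<\pi s$. So the same formula at the pivot $\pi\alpha$ reads
\[
c_{\{i,j,s,t\}}=a_{ij}a_{st}-a_{it}a_{js}+a_{is}a_{jt}.
\]
Subtracting gives $a_{is}a_{jt}=a_{it}a_{js}$.
\end{proof}

\begin{lemma}\label{two}
If $\rank C\leq1$, then $\rank\Mat(\Gamma)\leq2$.
\end{lemma}

\begin{proof}
Write $a_{uv}=\lambda_u\mu_v$ for $u\leq\ell<v$, and put
$x=\sum_{u\leq\ell}\lambda_uz_u$ and $y=\sum_{v>\ell}\mu_vz_v$. Since $z_u^2=0$
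and $y^2=0$,
\[
\prod_{u\leq\ell<v}(1+a_{uv}z_uz_v)=\prod_{u\leq\ell}(1+\lambda_uz_uy)=1+xy.
\]
Let $P$ be the product of the factors in (\ref{eq:exp}) with $u,v\leq\ell$, and
$Q$ the product of those with $u,v>\ell$. Then (\ref{eq:exp}) equals
$P(1+xy)Q=PQ+(Px)(yQ)$. For $S$ inside the first block and $T$ outside it we
have $z_Sz_T=z_{S\cup T}$, and therefore
\begin{equation}\label{eq:split}
\Gamma^{\alpha+S+T}/\Gamma^{\alpha}=P[S]\cdot Q[T]+(Px)[S]\cdot(yQ)[T].
\end{equation}
As $S$ determines the row and $T$ the column, $\Mat(\Gamma)$ is a sum of two
matrices of rank at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the signature $\Gamma$ in (\ref{eq:equality}) is a matchgate
signature. The vectors $m_r$ are linearly independent, and hence so are the
vectors $m_r^{\otimes(n-1)}$. Thus
$\Mat(\Gamma)=\sum_r m_r^{T}m_r^{\otimes(n-1)}$ has rank $q$.

Let $\beta$ index a nonzero column of $M$. Column $\beta\cdots\beta$ of
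$\Mat(\Gamma)$ is $\sum_r m_r(\beta)^{n-1}m_r^{T}$, which is nonzero by
independence. So $\Gamma$ has a pivot of the form $\gamma\beta\cdots\beta$.
Permuting the last $n-1$ blocks fixes this pivot, so its cross matrix has
$C_2=C_3=\dots=C_n$. Since $n\geq3$, any two columns of $C$ can be found one in
$C_2$ and the other in $C_3$. Lemma~\ref{swap} gives $\rank C\leq1$, and
Lemma~\ref{two} gives $q\leq2$, a contradiction.
\end{proof}

In particular, for $q\geq3$ no transformation of rank $q$ sends all the
{\sc Equality} constraints of planar \#CSP to matchgate signatures.

As Fu observed, two blocks are not enough. For $n=\ell=2$, the product
$(1+z_1z_3)(1+z_2z_4)$ defines the crossover matchgate signature, whose matrix
form is $\operatorname{diag}(1,1,1,-1)$. It equals $(=_2)M^{\otimes2}$ for
$q=4$ and $M=\operatorname{diag}(1,1,1,\sqrt{-1})$.

\section{General blockwise symmetric matchgate signatures}\label{sec:structure}

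\begin{definition}
Let $h$ be a matchgate signature of arity $\ell+1$. Its \emph{condensed
signature} is given by $g_\beta=h^{\beta0}+h^{\beta1}$ for
$\beta\in\{0,1\}^\ell$. (At most one summand is nonzero, because a graph with
an odd number of nodes has no perfect matching.)
\end{definition}

The following statement combines Theorems~3.1 and~4.1 of~\cite{Fu}.

\begin{theorem}\label{structure}
Let $\Gamma$ be a blockwise symmetric matchgate signature with $n\geq3$ blocks
of size $\ell$. Then $\rank\Mat(\Gamma)\leq2$. Moreover, there are a matchgate
signature of arity $\ell+1$, with condensed signature $g$, and a symmetric
matchgate signature $\Delta$ of arity $n$ such that
\begin{equation}\label{eq:structure}
\Gamma^{\beta_1\cdots\beta_n}
=g_{\beta_1}\cdots g_{\beta_n}\,\Delta^{p(\beta_1)\cdots p(\beta_n)}
\end{equation}
for all $\beta_1,\dots,\beta_n\in\{0,1\}^\ell$.
\end{theorem}

The one new step is to find a pivot without the help of (\ref{eq:equality}).

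\begin{lemma}\label{pivot}
If $\Gamma\neq0$ is as in Theorem~\ref{structure}, then $\rank C\leq1$ at some
pivot.
\end{lemma}

\begin{proof}
Take any pivot $\alpha$. Form a graph on the $n$ blocks by joining two blocks
when $a_{uv}\neq0$ for some $u$ in one and $v$ in the other. Permuting the
blocks of $\alpha$ gives another pivot and relabels the graph accordingly.

Suppose the graph is connected. Since $n\geq3$, some block has two neighbors,
and we may assume that it is the first. Then $C$ has nonzero columns in two
different blocks. By Lemma~\ref{swap} these two columns span the same line.
Every column of $C$ is in a different block from at least one of them, so it
lies on this line too.

Suppose instead that the graph is disconnected, and let $K$ be a component. By
(\ref{eq:exp}), if $\Gamma^{\beta}\neq0$ then $\beta$ differs from $\alpha$ in
an even number of positions within the blocks of $K$. Hence
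$\sum_{k\in K}p(\beta_k)\bmod2$ is the same for all pivots $\beta$. Exchanging a
block in $K$ with a block outside $K$ turns a pivot into a pivot, so these two
blocks have equal parity. It follows that all $n$ blocks of any pivot have the
same parity. Flipping two bits in different blocks of $\alpha$ destroys this
property, since a third block is left unchanged. Therefore $C=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
If $\Gamma=0$, take $\Delta=0$ and any $g$. Otherwise choose $\alpha$ by
Lemma~\ref{pivot}. Then Lemma~\ref{two} gives the rank bound, and we keep the
notation of its proof. We may choose the factorization
$a_{uv}=\lambda_u\mu_v$ so that $\lambda_s=1$ for some $s\leq\ell$ (if $C=0$,
take $\mu=0$). For $S\subseteq\{1,\dots,\ell\}$ define
\[
g_{\alpha_1+S}=P[S]+(Px)[S].
\]
If $w$ is a new anticommuting variable ordered after $z_\ell$, then
$P+Pxw=P\prod_{u\leq\ell}(1+\lambda_uz_uw)$ is a product of the form
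(\ref{eq:exp}). By the converse of Lemma~\ref{expansion}, there is a matchgate
signature $h$ with $h^{(\alpha_1+S)0}=P[S]$ and $h^{(\alpha_1+S)1}=(Px)[S]$.
Its condensed signature is $g$.

The terms of $P$ have even degree and those of $Px$ have odd degree. So by
(\ref{eq:split}), row $\beta$ of $\Mat(\Gamma)$ is $g_\beta$ times a vector
that depends only on $p(\beta)$. Also $g_{\alpha_1}=1$ and
$g_{\alpha_1+e_s}=\lambda_s=1$. Name the strings $\alpha_1$ and $\alpha_1+e_s$
as $\theta_0,\theta_1$, in such a way that $p(\theta_b)=b$. Then
\[
\Gamma^{\beta_1\beta_2\cdots\beta_n}
=g_{\beta_1}\,\Gamma^{\theta_{p(\beta_1)}\beta_2\cdots\beta_n}.
\]
By symmetry this substitution can be made in each block in turn. The result is
(\ref{eq:structure}), with the symmetric signature
$\Delta^{b_1\cdots b_n}=\Gamma^{\theta_{b_1}\cdots\theta_{b_n}}$. Flipping
$b_k$ flips just the $s$-th bit of block $k$. Hence every identity
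(\ref{eq:mgi}) for $\Delta$ is one of the identities for $\Gamma$, and $\Delta$
is a matchgate signature by Theorem~\ref{mgi}.
\end{proof}

\end{document}
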